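\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\access}{\mathsf{access}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\arr}{\mathsf{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Breaking the Square-Root Barrier for\\ Range Mode in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A range mode query asks for a most frequent element in a subarray of a fixed array $\arr[1..n]$. Since Krizanc, Morin and Smid [ISAAC 2003] introduced the problem, the best query time in linear space has been $\sqrt n$, up to logarithmic factors. We give a linear-space data structure with worst-case query time $\Oh(n^{1/2-\delta})$, where $\delta>0$ is a very small absolute constant. In fact, $\Oh(n^{1-\delta})$ words suffice on top of any representation of $\arr$ that supports access and rank, so the total space can be reduced to the zero-th order entropy plus lower order terms. The same query time holds in linear space for least frequent elements, and for both queries on paths in trees. We also obtain an output-sensitive linear-space structure for range $\tau$-majority. In particular, it decides whether a range has a $\tau$-majority in $\Oh(n^{1/2-\delta})$ time, however small $\tau$ is.
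\end{abstract}

\section{Introduction}

Krizanc, Morin and Smid~\cite{KMS05} initiated the study of \emph{range mode queries}. An array $\arr[1..n]$ is to be preprocessed so that, given $i\le j$, we can find an element that occurs most often in $\arr[i..j]$. Their solution cuts the array into $\sqrt n$ blocks, records the mode between every two block boundaries, and at query time examines each element of the two partially covered blocks. It takes linear space and $\Oh(\sqrt n\lg\lg n)$ query time.\footnote{We work on a word-RAM with $\Theta(\lg n)$-bit words, and $\lg$ is the binary logarithm. Linear space means $\Oh(n)$ words.} Later work has extended this method to other frequency queries~\cite{CDSW15} and improved it by logarithmic factors. The best bounds are as follows.

\begin{theorem}[\cite{CDLMW14,DSST16,R26}]
There are linear-space data structures that find a mode or a least frequent element of a subarray, or a mode of a path in a node-labelled tree, in $\Oh(\sqrt{n/\lg n})$ time.
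\end{theorem}

\noindent Here a least frequent element is one of minimum positive frequency. The exponent $1/2$ is a natural barrier: if the blocks are polynomially shorter than $\sqrt n$, then linear space leaves much less than one bit for each pair of blocks.

A similar obstacle appears for \emph{range $\tau$-majority queries}, which ask for the elements occurring at least $\tau(j-i+1)$ times in $\arr[i..j]$. These can be answered in $\Oh(1/\tau)$ time in linear space~\cite{BGMNN21}. Gawrychowski and Nicholson~\cite{GN17} achieved this time with an encoding of $\Oh(n\lg(1/\tau))$ bits that reports positions. The time bound is optimal when there are about $1/\tau$ answers, and Belazzougui et al.~\cite{BGMNN21} asked whether it can be improved when there are few. Gawrychowski and Nicholson observed that even deciding whether there is an answer encodes set intersection. For $\tau\le1/\sqrt n$, the best known way to decide this in linear space is to compute the mode.

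In this paper we lower the exponent.

\begin{theorem}
\label{thm:main}
There is a constant $\delta>0$ such that every array $\arr[1..n]$ has an index of $\Oh(n^{1-\delta})$ words with the following property. A mode and a least frequent element of any subarray can be found using $\Oh(n^{1/2-\delta})$ time and $\Oh(n^{1/2-\delta})$ access and rank operations on $\arr$.
\end{theorem}

\noindent All our queries are deterministic and exact, and their time bounds are worst-case. All our structures are built in expected polynomial time.

The proof has three steps. The first is algebraic. Alman and Vassilevska Williams~\cite{AV26} recently showed that an entry of the product of an $M\times D$ and a $D\times M$ matrix can be retrieved in time polynomially below $D$, from space polynomially below $M^2$. They need $D\le M^{0.12}$, which was later relaxed to $M^{0.172}$~\cite{M26}. We need $D$ to be nearly $M$, and so we cannot afford a large encoding of the two factors. We combine a multiplication rule of their kind with a Reed--Muller code, and tensor the result with its own transpose. This speeds up queries by a factor $F$ while enlarging the factors by only $F^\eta$, for any fixed $\eta>0$.

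The second step removes this remaining overhead. We apply the algebraic structure to a random sample of the coordinates, and use it only to recognize queries with many witnesses. The witnesses of the other queries can be generated in batches by fast matrix multiplication, and function inversion~\cite{FN99} locates the right batch without storing its address. The result is an index for Boolean matrix products that is polynomially smaller than the matrices. The third step reduces frequency queries to Boolean products. These products are larger in total than the array, but their factors are never stored: each entry is computed by rank operations when needed.

\paragraph{Implications.}
The index occupies $o(n)$ bits, so it can be added to a compressed representation of $\arr$ (Lemma~\ref{lem:rank}). In the statements below, $\delta$ is again a positive absolute constant.

\begin{corollary}
Let $\arr[1..n]$ have elements in $[1,\sigma]$, where $\sigma\le n$, and zero-th order empirical entropy $H_0$. There is a data structure of $nH_0+o(n)(H_0+1)$ bits that answers range mode and range least frequent element queries in $\Oh(n^{1/2-\delta})$ time.
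\end{corollary}

The small size of the index also lets us build it at every level of a recursive decomposition. In this way we obtain two further results.

\begin{theorem}
\label{thm:majority}
There is a linear-space data structure that, given $i$, $j$ and $\tau$, reports all $\occ$ of the $\tau$-majorities of $\arr[i..j]$ in $\Oh((\occ+1)^{1/2+\delta}\,n^{1/2-\delta}\lg n)$ time.
\end{theorem}

\begin{theorem}
\label{thm:tree}
For a tree with $n$ labelled nodes, there is a linear-space data structure that finds a mode and a least frequent label on any path in $\Oh(n^{1/2-\delta})$ time.
\end{theorem}

\paragraph{Limitations.}
The value of $\delta$ given by our proof is minuscule, and the structures are not practical. Theorem~\ref{thm:majority} improves on $\Oh(1/\tau)$ only when $1/\tau$ exceeds $n^{1/2-\delta}\lg n$. We leave open the case of larger $\tau$, which includes the polylogarithmic values of $1/\tau$ in the reduction of~\cite{GN17}.

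\paragraph{Related Work.}
Greve et al.~\cite{GJLT10} proved that range mode in linear space needs $\Omega(\lg n/\lg\lg n)$ query time. Chan et al.~\cite{CDLMW14} reduced the Boolean product of two $\sqrt n\times\sqrt n$ matrices to $n$ range mode queries. Their reduction constrains the sum of the construction and query times, so it does not conflict with our results. Garg et al.~\cite{GHLPY26} proved lower bounds for indexes of Boolean products of the kind we build in Lemma~\ref{lem:witness}.

We borrow several ideas. The division of a matrix product into shared and private terms is from~\cite{AV26}, and goes back to an identity of Sch\"onhage~\cite{S81}. Our use of axis-parallel lines is closest to the presentation of Karingula and Lovett~\cite{KL26}. We use Reed--Muller codes for their disjoint recovery sets, as in batch codes~\cite{IKOS04}. Function inversion has been applied to other data structure problems~\cite{GGHPV20,KP19,ACDI24}, and extended to list all preimages~\cite{M24,DGYZ26}. Finally, sampling a reference among many nearly optimal candidates comes from the min-plus product algorithm of Bringmann et al.~\cite{BGSV16}, which was adapted to offline range mode in~\cite{VX20}.

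\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$. The notation $\Ot$ hides factors polylogarithmic in the size of the instance. We call the elements of $\arr$ \emph{colours}. The operation $\access(\arr,i)$ returns $\arr[i]$, and $\rank_c(\arr,i)$ counts the occurrences of $c$ in $\arr[1..i]$.

\begin{lemma}[\cite{BCGNN14}]
\label{lem:rank}
An array $\arr[1..n]$ over $[1,\sigma]$, where $\sigma\le n$, can be stored in $nH_0+o(n)(H_0+1)$ bits so that access and rank take $\Oh(\lg\lg n)$ time.
\end{lemma}

\begin{lemma}[\cite{FN99}; see also \cite{ACDI24,M24}]
\label{lem:fn}
For every function $f\colon[Z]\to[Z]$ and every $1\le R\le Z$, there is a data structure of $\Ot(Z/R)$ words that finds a preimage of any given value, or reports that there is none, using $\Ot(R^3)$ time and $\Ot(R^3)$ evaluations of $f$.
\end{lemma}

\noindent The construction in Lemma~\ref{lem:fn} is randomized. We check it on all $Z$ values and repeat until it succeeds. We treat our own random choices in the same way: the properties we require hold with constant probability and can be checked in polynomial time. We also use Strassen's algorithm~\cite{S69}, which multiplies two $g\times g$ matrices in $\Oh(g^{2.81})$ operations.

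\section{Upper Bound}

We solve a slightly more general problem. A \emph{counter} for $\arr$ assigns an $\Oh(\lg n)$-bit integer $X[t,c]$ to every $t\in[0,n]$ and every colour $c$ of $\arr$. We require that $X[t,c]=X[t-1,c]$ if $\arr[t]\ne c$, and that $|X[t,c]-X[t-1,c]|\le1$ if $\arr[t]=c$. Fix two counters $X,Y$ and an integer $\theta$. Let $\varphi(x)=x$ for $x>\theta$, and $\varphi(x)=\infty$ otherwise. A \emph{counter query} $(l,r)\in[0,n]^2$ asks for a colour $c$ that minimizes
\[ \varphi\bigl(X[l,c]+Y[r,c]\bigr). \]

\begin{theorem}
\label{thm:counter}
There is a constant $\delta\in(0,1/4)$ such that an index of $\Oh(n^{1-\delta})$ words supports counter queries in $\Oh(n^{1/2-\delta})$ time, if access, rank and evaluations of $X$ and $Y$ are counted as single steps.
\end{theorem}

Theorem~\ref{thm:main} follows by querying $(i-1,j)$. For the mode we take $X[t,c]=-Y[t,c]=\rank_c(\arr,t)$ and $\theta=-n-1$. For the least frequent element we negate both counters and take $\theta=0$. The rest of this section proves Theorem~\ref{thm:counter}.

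\subsection{Shared and Private Products}

We begin with an identity of constant size. Fix an integer $m\ge24$, and set
\[ s=(8m)^m,\qquad L=s^m,\qquad q=s^{m-2}. \]
Let $p$ be a prime with $ms<p\le2ms$, and let $\FF$ be the field of order $p$. Let $\cA$ be the set of axis-parallel lines of the grid $[q]^L$, and let $\cB$ be the set of one-dimensional subspaces of $\FF^m$. Thus $|\cA|=Lq^{L-1}$ and $|\cB|\ge p^{m-1}$. Consider matrices of variables $U$ and $V$, indexed by $\cA\times[q]$ and $\cB\times[q]$, and the inner products
\[ T_{\alpha,\beta}=\sum_{e\in[q]}U[\alpha,e]\,V[\beta,e]. \]
By a \emph{short form} we mean a sum of at most $L$ entries of $V$.

\begin{lemma}
\label{lem:rule}
There is a list of at most $s^3\cdot|\cA|q$ linear forms in $U$ over $\FF$, called \emph{stored forms}, and a list of at most $|\cA||\cB|/8^m$ \emph{shared products}, each being a stored form times a short form, with the following property. For all $\alpha$ and $\beta$ we have $T_{\alpha,\beta}=S_{\alpha,\beta}+P_{\alpha,\beta}$, where:
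\begin{enumerate}
\item $-S_{\alpha,\beta}$ is a sum of at most $pq$ shared products.
\item $P_{\alpha,\beta}$ is a sum of at most $p$ \emph{private products}, each also being a stored form times a short form.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in[q]^L$ and $\ell\in[L]$, write $U_\ell(x)=U[\alpha,x_\ell]$, where $\alpha$ is the line through $x$ in direction $\ell$. Let $z_1,\ldots,z_L$ be the points of $\{0,\ldots,s-1\}^m\subset\FF^m$. By interpolation in each coordinate, there is a polynomial $G_\ell$ of total degree at most $m(s-1)\le p-2$ that is $1$ at $z_\ell$ and $0$ at the other $L-1$ points. For $y\in\FF^m$ and $x\in[q]^L$ define
\[ a_{y,x}=\sum_{\ell\in[L]}G_\ell(y)\,U_\ell(x),\qquad
   b_{y,x}=\sum_{\ell:\,z_\ell\ne y}V[\langle y-z_\ell\rangle,x_\ell], \]
where $\langle v\rangle\in\cB$ is the span of $v$. For a line $\alpha$ in direction $\ell$, let $a_{y,\alpha}=\sum_{x\in\alpha}a_{y,x}$. Let $b_{y,\alpha}$ be the sum $b_{y,x}$ with its $\ell$-th term omitted; this is the same for all $x\in\alpha$. The stored forms are the $a_{y,x}$ and the $a_{y,\alpha}$. The shared products are the $a_{y,x}b_{y,x}$.

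Fix $\alpha$, in direction $\ell$, and fix $\beta$. Below, $y$ ranges over the $p-1$ points of $z_\ell+\beta$ other than $z_\ell$. A univariate polynomial of degree at most $p-2$ sums to zero over $\FF$. Hence $U_\ell(x)=a_{z_\ell,x}=-\sum_y a_{y,x}$. For these $y$ and for $x\in\alpha$, we also have $V[\beta,x_\ell]=b_{y,x}-b_{y,\alpha}$. Therefore
\[ T_{\alpha,\beta}=\sum_{x\in\alpha}U_\ell(x)V[\beta,x_\ell]
  =-\sum_y\sum_{x\in\alpha}a_{y,x}b_{y,x}+\sum_y a_{y,\alpha}b_{y,\alpha}, \]
which is the required decomposition.

There are $p^mq^L$ shared products, and
\[ \frac{|\cA||\cB|}{p^mq^L}\ge\frac{L}{pq}\ge\frac{s}{2m}\ge8^m. \]
The number of stored forms, divided by $|\cA|q=Lq^L$, is $p^m(1/L+1/q)\le2(2m)^ms^2\le s^3$.
\qed
\end{proof}

\subsection{Fast Queries with Superlinear Space}

Used on its own, Lemma~\ref{lem:rule} does not save time. Evaluating $P_{\alpha,\beta}$ reads only $p$ values on the side of $U$, instead of $q$, but it reads about $pL>q$ values on the side of $V$. Now suppose we tensor the rule with a copy in which $U$ and $V$ exchange roles. An inner product has length $q^2$, whereas its private part reads only $p^2L$ values on each side. For large $m$ this gains a factor of nearly $q$, and the stored forms cost a factor of only $s^3$ in space. The next lemma amplifies this gain.

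For Boolean matrices $U$ and $V$, a \emph{witness} of the pair $(i,j)$ is a column $e$ with $U[i,e]=V[j,e]=1$.

\begin{lemma}
\label{lem:test}
For every $\eta>0$ there is a $\gamma\in(0,1)$ for which the following holds. Let $U,V\in\{0,1\}^{M\times D}$ with $D\le M$, and let $2\le F\le M^\gamma$. There is a data structure of
\[ \Ot\bigl(M(D+F^3)F^\eta+M^2/F^\gamma\bigr) \]
words that decides whether a given pair has a witness in $\Ot(D/F+F^2)$ time.
\end{lemma}

\begin{proof}
Choose $m\ge24$ with $3/(m-8)\le\eta$. It suffices to compute inner products of rows over $\FF$. Indeed, multiply each column of $V$ by a random element of $\FF$. A pair without a witness has inner product zero, and any other pair has a nonzero inner product with probability $1-1/p$. Thus $\Oh(\lg M)$ copies classify all pairs correctly.

Let $k$ be the least positive multiple of $m$ with $s^{(m-8)k}\ge F$, and let $h=k/m$. Since $m$ is a constant, $s^{(m-8)k}=\Oh(F)$. It follows that
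\[ s^{3k}=\Oh(F^\eta),\qquad s^{(m+4)k}=\Oh(F^2),\qquad q^{2k}=\Oh(F^3). \]
Put $M_0=(|\cA||\cB|)^k$. As $k=\Theta(\lg F)$, a small enough $\gamma$ ensures that $M_0=\Oh(M)$ and $2^k\ge F^\gamma$. After padding with zeros, we divide the rows of both matrices into \emph{bands} of $M_0$ rows, and the columns into \emph{chunks} of $q^{2k}$ columns.

Index the rows of a band of $U$ by $\cA^k\times\cB^k$, the rows of a band of $V$ by $\cB^k\times\cA^k$, and the columns of a chunk by $[q]^{2k}$. We call the $2k$ coordinates \emph{levels}. A query determines two bands and, at each level $t$, a pair in $\cA\times\cB$. As a bilinear form, the contribution of one chunk to its inner product is a Kronecker product $T_1\otimes\cdots\otimes T_{2k}$, where $T_t$ is the inner product of length $q$ for the pair at level $t$. We write $T_t=S_t+P_t$ by Lemma~\ref{lem:rule}, with the roles of $U$ and $V$ exchanged when $t>k$. Then
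\[ T_1\otimes\cdots\otimes T_{2k}=\sum_{W\subseteq[2k]}B_W, \]
where $B_W$ has the factor $S_t$ for $t\in W$ and the factor $P_t$ for $t\notin W$. We treat large and small sets $W$ differently.

\begin{enumerate}
\item \emph{The terms with $|W|\ge h$ are read from a table.} Group them by the set $I$ of the $h$ smallest elements of $W$. The sum of a group is again a Kronecker product. Its factor is $S_t$ for $t\in I$, it is $P_t$ for the other $t<\max I$, and it is $T_t$ for $t>\max I$. Expanding only the $h$ factors $S_t$ gives at most $(pq)^h$ signed terms. Each term is specified by $I$, one shared product for each level in $I$, and one pair in $\cA\times\cB$ for each other level. Over all queries, the number of specifications is at most
\[ 4^k\cdot M_0^2/8^{mh}=M_0^2/2^k. \]
For each pair of bands and each specification, we store the value of the term summed over all chunks. This takes $\Oh(M^2/2^k)=\Oh(M^2/F^\gamma)$ words. A query reads at most $4^k(pq)^h$ of them.

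\item \emph{The terms with $|W|<h$ are evaluated chunk by chunk.} For each band and chunk of $U$, we store the value of every linear form
\[ a_1\otimes\cdots\otimes a_k\otimes e_{k+1}\otimes\cdots\otimes e_{2k}, \]
where each $a_t$ is a stored form and each $e_t$ selects one entry of $\cB\times[q]$. We do the same for $V$, with the stored forms on the last $k$ levels. This is at most $s^{3k}$ times the size of the padded matrices, or $\Oh(M(D+F^3)F^\eta)$ words.

Each $B_W$ with $|W|<h$ expands into at most $p^{2k}q^h$ signed products of a linear form in $U$ and a linear form in $V$. Each of these two forms is a Kronecker product of $k$ stored forms and $k$ short forms, so it is a sum of at most $L^k$ stored values. Since $q^h\le s^k$, the number of values read per chunk is at most
\[ 4^k\cdot p^{2k}q^h\cdot2L^k\le2\,(16m^2s^{m+3})^k\le2s^{(m+4)k}. \]
\end{enumerate}

\noindent The last bound also covers the reads in the first case. There are at most $D/s^{(2m-4)k}+1$ chunks, and each address is computed in $\Oh(k)$ time. So the query time is $\Ot(D/s^{(m-8)k}+s^{(m+4)k})=\Ot(D/F+F^2)$.
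\qed
\end{proof}

\subsection{Fast Queries with Sublinear Space}

We use function inversion in the following form. Informally, if the answers to $g$ queries can be generated in amortized time $T$ each, then far fewer than $g$ words let us find any one of them in not much more than $T$ time.

\begin{lemma}
\label{lem:tasks}
Consider a sequence of polynomially many \emph{tasks}. Each task outputs a subset of $[g]$, and each element of $[g]$ is output by at most $\kappa$ tasks. Suppose the tasks have nonnegative weights, each at most $T$ and with sum at most $gT$, where $T\ge1$. Suppose also that any interval of tasks of total weight $w$ can be executed in $\Oh(T+w)$ time. Then, for $1\le R\le g$, a data structure of $\Ot(g/R)$ words lists the tasks that output a given element in $\Ot((\kappa R)^4\,T)$ time.
\end{lemma}

\begin{proof}
Cut the sequence into intervals, ending an interval as soon as its weight reaches $RT$. There are $\Oh(g/R)$ intervals, and each can be executed in $\Oh(RT)$ time. An \emph{incidence} is a pair $(I,y)$ such that some task of the interval $I$ outputs $y$. There are at most $\kappa g$ incidences, and we order them lexicographically. For each interval we store its endpoints and the number of incidences of earlier intervals. We can then compute the $x$-th incidence in $\Ot(RT)$ time, by finding its interval, executing it, and sorting the output.

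Give each interval $I$ a random label $\lambda(I)\in[2\kappa]$. An incidence $(I,y)$ is \emph{isolated} if no other interval that outputs $y$ has the label $\lambda(I)$. This has probability at least $1/2$. We can therefore store $\Oh(\lg(2\kappa g))$ labellings such that each incidence is isolated in at least one.

For each labelling, let $f$ map $x$ to $(y,\lambda(I))$, where $(I,y)$ is the $x$-th incidence. Mapping unused arguments to a dummy value, we regard $f$ as a function on $[2\kappa g+1]$. Lemma~\ref{lem:fn} with parameter $\kappa R$ inverts it using $\Ot(g/R)$ words. Given $y$, we invert all $2\kappa$ values $(y,\cdot)$ for every labelling. This finds every interval that outputs $y$, in $\Ot(\kappa\cdot(\kappa R)^3\cdot RT)$ time. Finally we execute these at most $\kappa$ intervals.
\qed
\end{proof}

Our first application is an index for Boolean products. Lemma~\ref{lem:tasks} cannot be applied directly, because a pair may have too many witnesses. We use Lemma~\ref{lem:test} to filter such pairs out.

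\begin{lemma}
\label{lem:witness}
There is a constant $\delta_0\in(0,1)$ for which the following holds. Let $U,V\in\{0,1\}^{M\times M}$ be matrices whose entries can be computed in $\Oh(1)$ time. An index of $\Oh(M^{2-\delta_0})$ words finds a witness of any given pair, or reports that there is none, in $\Oh(M^{1-\delta_0})$ time.
\end{lemma}

\begin{proof}
We may assume that $M$ is a large power of two. Let $\gamma$ be given by Lemma~\ref{lem:test} for $\eta=1/194$. Let $K$ be the largest power of two with $K^{300}\le M^\gamma$, and set $g=K^{48}$ and $F=K^{97}$.

Sample each column with probability $1/K$, and store the sample. Call a pair \emph{heavy} if it has a witness in the sample, and \emph{light} otherwise. With high probability, the sample has $\Oh(M/K)$ columns and every light pair has $\Oh(K\lg M)$ witnesses. We apply Lemma~\ref{lem:test} to the sampled columns. Since $F^\eta=\sqrt K$ and $F^3\le M/K$, this takes $\Ot(M^2/\sqrt K+M^2/F^\gamma)$ words.

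Divide the pairs into $g\times g$ \emph{tiles}. A query first determines which pairs of its tile are heavy. This takes $\Ot(g^2(M/F+F^2))=\Ot(M/K)$ time. If the query pair itself is heavy, we find a witness by scanning the sample.

For the light pairs, divide the columns into \emph{slabs} of $g$ consecutive columns. A tile has one task for each slab and each of its $g^2$ pairs, and the tasks are ordered by slab. A task outputs its pair if the pair is light and has a witness in the slab. As the query knows which pairs of the tile are light, it can execute all tasks of a slab with one $g\times g$ matrix product. This takes $\Oh(g^{2.81})=\Oh(g^3/K^9)$ time.

Give each task the weight $g/K^9$, and let $T=M/K^9$. The total weight is $g^2T$. In an interval of tasks, the weights pay for the complete slabs. The at most two incomplete slabs cost $\Oh(T)$, because $g^3\le M$. So Lemma~\ref{lem:tasks} applies to the $g^2$ pairs, with $\kappa=\Oh(K\lg M)$ and $R=K$. It uses $\Ot(g^2/K)$ words per tile, or $\Ot(M^2/K)$ in total. In $\Ot(K^8T)=\Ot(M/K)$ time it finds a slab containing a witness, if there is one, and we then scan that slab. Since $K$ and $F$ are polynomial in $M$, the lemma follows.
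\qed
\end{proof}

Our second application is to minimization when few candidates matter. A \emph{table} has $g$ queries and $d$ candidates. It assigns a cost, possibly $\infty$, to each query and candidate, and it marks some candidates as \emph{active}. Tables are not stored. We assume that a cost can be computed, and activity tested, in $\Ot(1)$ time.

\begin{lemma}
\label{lem:tables}
Let $g=R^9$ and $d\ge g^2$. Consider at most $t$ tables with $\Ot(td/(gR))$ active candidates in total. There is a data structure of $\Ot(d+tg/R)$ words that, given a table and one of its queries, finds an active candidate of minimum cost (if any is active) in $\Ot(d/R)$ time.
\end{lemma}

\begin{proof}
Only $\Ot(t/R)$ tables have more than $d/g$ active candidates. For these we store all $g$ answers.

For the other tables, order the active candidates of each query by cost, breaking ties by index. Store one sample of $[d]$, common to all tables, that contains each candidate with probability $1/R$. With high probability, the sample has size $\Ot(d/R)$ and contains $\Ot(1+d/(gR))$ active candidates of each table. Moreover, for each query only $\Ot(R)$ active candidates precede all the sampled active ones. We call these the \emph{winners} of the query.

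At query time we scan the sample and find the best sampled active candidate for each of the $g$ queries of the table. This takes $\Ot(d/R+g)=\Ot(d/R)$ time. Now view each candidate as a task that outputs the queries for which it is a winner. The task takes $\Ot(g)$ time if the candidate is active, and $\Ot(1)$ time otherwise. These times sum to $\Ot(d)$, and $g\le d/g$. So Lemma~\ref{lem:tasks} applies with $T=\Ot(d/g)$ and $\kappa=\Ot(R)$. With $\Ot(g/R)$ words per table, it lists the winners of our query in $\Ot(R^8d/g)=\Ot(d/R)$ time. The answer is a winner or the best sampled active candidate.
\qed
\end{proof}

\subsection{Answering Counter Queries}

We now prove Theorem~\ref{thm:counter}. Append copies of the last colour to $\arr$, keeping both counters constant, so that $n$ is a power of four and all queries have $l,r<n$. We may assume that $n$ is large. Let $Q$ be the largest power of two with $Q\le n^{\delta_0/25000}$. Our goal is $\Ot(n/Q)$ words and $\Ot(\sqrt n/Q)$ time.

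Divide $\arr$ into $N=Q\sqrt n$ \emph{blocks} of length $B=\sqrt n/Q$. Block $i$ is $\arr[iB+1..(i+1)B]$, for $0\le i<N$. We say that an endpoint $l$ \emph{lies in} block $\lfloor l/B\rfloor$. Define
\[ \cost(i,j,c)=\begin{cases}
\infty&\text{if $c$ occurs in block $i$ or in block $j$,}\\
\varphi(X[iB,c]+Y[jB,c])&\text{otherwise.}
\end{cases} \]

Consider a query $(l,r)$ whose endpoints lie in blocks $i$ and $j$. We \emph{collect} a number of colours, evaluate $\varphi(X[l,c]+Y[r,c])$ for each, and return the best. First we collect the at most $2B$ colours of blocks $i$ and $j$. Let $c^*$ be an optimal colour. We are done if $c^*$ occurs in one of these blocks, or if its value is $\infty$, so assume otherwise. Whenever $\cost(i,j,c)$ is finite, it equals $\varphi(X[l,c]+Y[r,c])$. Hence it suffices to collect a colour $c$ with
\[ \cost(i,j,c)\le\cost(i,j,c^*). \]
We call such a colour \emph{good}.

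A colour is \emph{rare} if it occurs at most $\sqrt n/Q^{57}$ times in $\arr$, and \emph{frequent} otherwise. We give one procedure that collects a good colour if $c^*$ is rare, and one that does so if $c^*$ is frequent. The query runs both. Each procedure has its own parameters $R$ and $g=R^9$. It divides the blocks into \emph{groups} of $g$ consecutive blocks, and has a table $(i,J)$ for each block $i$ and group $J$. The queries of this table are the blocks $j\in J$, and its costs are given by $\cost(i,j,\cdot)$.

\paragraph{Rare colours.}
Here $R=Q^3$, so a rare colour occurs at most $\sqrt n/(g^2R)$ times. Divide $\arr$ also into \emph{superblocks} of length $d=Q\sqrt n$. For each pair of superblocks, the colours that occur in neither have the same cost for all blocks $i$ and $j$ of the pair, and we store a cheapest one. This takes $\Oh(n/Q^2)$ words. The stored colour is good unless $c^*$ occurs in the superblock of $i$ or in that of $j$. We treat the first case. The second is handled by a copy of the structure with $X$ and $Y$ exchanged.

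Let $J$ be the group of $j$. The cost of a colour that does not occur in $J$ is the same for all $j\in J$. For each table $(i,J)$ we store a cheapest such colour. It is good unless $c^*$ occurs in $J$.

The candidates of table $(i,J)$ are the $d$ positions of the superblock of $i$, each standing for its colour. A position is active if its colour is rare and occurs in $J$, which we test by rank operations. In the remaining case $c^*$ is the colour of an active position, so a cheapest active candidate is good. For fixed $i$, a position is active for at most $\sqrt n/(g^2R)\le N/(g^2R)$ groups. With $t=N^2/g$ tables, the total number of active candidates is at most
\[ N\cdot d\cdot\frac{N}{g^2R}=\frac{td}{gR}. \]
Thus Lemma~\ref{lem:tables} applies. The space is $\Ot(d+N^2/R)=\Ot(n/Q)$ words, and the time is $\Ot(d/R)=\Ot(\sqrt n/Q^2)$.

\paragraph{Frequent colours.}
There are at most $M=Q^{57}\sqrt n$ frequent colours. We store their list and use them as the candidates of every table, padded with inactive candidates to $d=M$. Set
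\[ R=Q^{115},\qquad g=R^9,\qquad\Delta=g^2R=R^{19},\qquad\Lambda=R\Delta^2=R^{39}. \]
We have $N\le M$ and $n\le M^2$, and also
\begin{equation}
\label{eq:R}
R^{108}=Q^{12420}\le n^{\delta_0/2}\le M^{\delta_0}.
\end{equation}
There are at most $t=M^2/g$ tables, so Lemma~\ref{lem:tables} allows $\Ot(M^3/\Delta)$ active candidates in total.

Fix a table $(i,J)$, and let $j_0$ be the first block of $J$. A frequent colour is \emph{busy} if it occurs more than $\Delta$ times in block $i$ or more than $\Delta$ times in group $J$. Otherwise it is \emph{calm}. Let
\[ \base(c)=X[iB,c]+Y[j_0B,c]. \]
If $c$ is calm, $l$ lies in block $i$, and $r$ lies in a block of $J$, then $X[l,c]+Y[r,c]$ is within $2\Delta$ of $\base(c)$. Let $\mu$ be the smallest base of a calm colour that exceeds $\theta+2\Delta$. We define two \emph{clusters} of calm colours by the conditions
\[ \theta-2\Delta<\base(c)\le\theta+2\Delta
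   \qquad\text{and}\qquad
   \mu\le\base(c)\le\mu+4\Delta. \]
The second cluster is empty if $\mu$ does not exist.

If $c^*$ is calm, then it belongs to a cluster. Indeed, a calm colour with base at most $\theta-2\Delta$ has value $\infty$. One with base above $\mu+4\Delta$ has value above $\mu+2\Delta$, whereas a calm colour with base $\mu$ has a finite value of at most $\mu+2\Delta$.

Call a cluster \emph{large} if it has more than $M/(gR)$ colours, and \emph{small} otherwise. By sampling, choose $\Ot(gR)$ \emph{reference colours} such that every large cluster of every table contains one. Each table stores $\mu$ and, for each of its large clusters, one reference colour in that cluster. For a reference colour $z$, define
\[ X_z(i,c)=X[iB,c]-X[iB,z],\qquad Y_z(j,c)=Y[jB,c]-Y[jB,z]. \]
For a frequent colour $c$, call the pair $(c,x)$ \emph{$z$-popular} if $X_z(i,c)=x$ for at least $M/\Lambda$ blocks $i$. For each $z$ there are at most $M\Lambda$ such pairs, and we store them in a sorted list.

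The active candidates of table $(i,J)$ are of three kinds. Each kind can be recognized in $\Ot(1)$ time, and has $\Ot(M^3/\Delta)$ members over all tables.
\begin{enumerate}
\item \emph{Busy colours.} There are at most $n/\Delta$ pairs of a group and a colour occurring more than $\Delta$ times in it, and the same holds for blocks. Each pair affects at most $N$ tables. The total is at most $2nN/\Delta\le2M^3/\Delta$.
\item \emph{Colours in small clusters.} The total is at most $2tM/(gR)=2M^3/\Delta$.
\item \emph{Colours $c$ in a large cluster with reference $z$ for which $(c,X_z(i,c))$ is not $z$-popular.} Since $c$ and $z$ share a cluster,
\[ |X_z(i,c)+Y_z(j_0,c)|=|\base(c)-\base(z)|\le4\Delta. \]
For fixed $z$, $J$ and $c$, this leaves $8\Delta+1$ possible values of $X_z(i,c)$. Each one that is not popular is taken by fewer than $M/\Lambda$ blocks $i$. The total is therefore
\[ \Ot\Bigl(gR\cdot\frac Mg\cdot M\cdot\frac{\Delta M}{\Lambda}\Bigr)=\Ot(M^3/\Delta). \]
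\end{enumerate}
By Lemma~\ref{lem:tables}, with $\Ot(M^2/R)$ words we collect a cheapest active colour in $\Ot(M/R)$ time. It is good if $c^*$ is active.

It remains to handle popular pairs. For each reference colour $z$ and each integer $e$ with $|e|\le6\Delta$, we define Boolean matrices $U$ and $V$. Their rows are the blocks, and their columns are the $z$-popular pairs:
\begin{align*}
U[i,(c,x)]=1&\iff X_z(i,c)=x\text{ and $c$ does not occur in block $i$},\\
V[j,(c,x)]=1&\iff Y_z(j,c)=e-x\text{ and $c$ does not occur in block $j$}.
\end{align*}
We pad them with zeros to size $M\Lambda\times M\Lambda$. Every entry can be computed in $\Oh(1)$ steps, so we store only the index of Lemma~\ref{lem:witness}. For each of the at most two references $z$ of its table and for each $e$, the query asks for a witness of $(i,j)$ and collects its colour.

Suppose that $c^*$ is frequent but not active. Then it belongs to a large cluster with some reference $z$, and $(c^*,X_z(i,c^*))$ is $z$-popular. Let $e=X_z(i,c^*)+Y_z(j,c^*)$. Both $c^*$ and $z$ are calm, so replacing $j$ by $j_0$ changes this number by at most $2\Delta$. Hence $|e|\le6\Delta$. In the matrices for $z$ and $e$, the column $(c^*,X_z(i,c^*))$ is a witness of $(i,j)$, so the index returns some witness $(c,x)$. The colour $c$ occurs in neither block, and
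\[ X[iB,c]+Y[jB,c]=X[iB,z]+Y[jB,z]+e=X[iB,c^*]+Y[jB,c^*]. \]
Thus $c$ is good.

By~\eqref{eq:R}, the indexes of these matrices occupy
\[ \Ot\bigl(gR\Delta\,(M\Lambda)^{2-\delta_0}\bigr)=\Ot\bigl(R^{107}M^{2-\delta_0}\bigr)=\Ot(M^2/R) \]
words. The lists of popular pairs take $\Ot(R^{49}M)$ words, and the values kept for each table take $\Oh(M^2/g)$ words in total. Both are within the same bound. The time spent on witnesses is
\[ \Oh\bigl(\Delta\,(M\Lambda)^{1-\delta_0}\bigr)=\Oh\bigl(R^{58}M^{1-\delta_0}\bigr)=\Oh(M/R). \]
Finally, $M^2/R=n/Q$ and $M/R\le\sqrt n/Q$. Both procedures therefore meet our goal, and Theorem~\ref{thm:counter} holds for every positive $\delta<\delta_0/25000$.

\section{Majorities and Trees}

In this section $\delta$ is the constant of Theorem~\ref{thm:counter}.

\paragraph{Output-sensitive majorities.}
We build a weight-balanced variant of the wavelet tree~\cite{GGV03}. Each node represents a subsequence of $\arr$, and the root represents $\arr$ itself. The \emph{pivot} of a node is the median of its subsequence. Its two children represent the elements smaller than the pivot and the elements larger than the pivot. Empty children are omitted. There are at most $n$ nodes, and a subsequence at depth $t$ has length at most $n/2^t$.

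Each node stores its pivot and two bit vectors with constant-time rank, which mark the elements passed to each child. This takes $\Oh(n)$ words in total. A range is mapped from a node to a child in $\Oh(1)$ time. Access and rank on the subsequence of any node take $\Oh(\lg n)$ time, by descending from that node. We also build the index of Theorem~\ref{thm:main} for every subsequence. These indexes occupy
\[ \sum_{t=0}^{\lfloor\lg n\rfloor}2^t\cdot\Oh\bigl((n/2^t)^{1-\delta}\bigr)=\Oh(n) \]
words.

A query starts at the root. At each node it finds the mode of the mapped range. If the range is empty, or the mode occurs fewer than $\tau(j-i+1)$ times, it abandons the node. Otherwise it reports the pivot if the pivot is a $\tau$-majority, and continues in both children. It continues only from nodes whose subsequence contains a $\tau$-majority, so it visits at most $\min(2^t,2\occ+1)$ nodes at depth $t$. The total time is
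\[ \sum_t\min(2^t,2\occ+1)\cdot\Oh\bigl((n/2^t)^{1/2-\delta}\lg n\bigr). \]
The terms increase geometrically until $2^t$ reaches $2\occ+1$, and decrease geometrically afterwards. The sum is $\Oh((\occ+1)^{1/2+\delta}n^{1/2-\delta}\lg n)$, which proves Theorem~\ref{thm:majority}.

\paragraph{Paths in trees.}
We first move the colours from nodes to edges. Subdivide each edge $uv$, and give its two halves the colours of $u$ and $v$. Attach a new leaf to each original node by an edge of that node's colour. For $u\ne v$, the path between the new leaves of $u$ and $v$ has exactly two edges for each node of the original path. All frequencies are doubled, so it suffices to treat trees with coloured edges.

Root the tree and take an Euler tour. Using Lemma~\ref{lem:rank}, store the sequence of colours along the tour, and also the sequence of pairs (colour, direction of traversal). The frequency of a colour on the path from the root to a node is a difference of two ranks in the second sequence. With lowest common ancestors~\cite{BF00}, we obtain its frequency on any path in $\Ot(1)$ time and linear space.

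Now take a centroid decomposition. Each node belongs to $\Oh(\lg n)$ components. Each component is joined to the rest of the tree by $\Oh(\lg n)$ edges, at most one for each centroid above it. Consider a component $C$ with more than $n^{1/4}$ nodes and with centroid $z$. The steps of the tour along edges of $C$ form a closed walk $w_0,w_1,\ldots$ through all nodes of $C$. They occupy $\Oh(\lg n)$ intervals of the tour, and we store these intervals. This gives access and rank in $\Ot(1)$ time on the array $\arr_C$ of colours along the walk. For $u\in C$ it also gives a position $t$ with $w_t=u$: we count the steps in $C$ before the tour first visits $u$.

Let $X[t,c]=Y[t,c]$ be the frequency of $c$ on the path from $z$ to $w_t$. A step of the walk adds its edge to this path or removes it, so $X$ and $Y$ are counters for $\arr_C$. We apply Theorem~\ref{thm:counter} to them with $\theta=0$, for least frequent colours. We apply it again to $-X$ and $-Y$ with $\theta=-2|C|$, for modes. Over all such components, the indexes occupy
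\[ \sum_C\Oh(|C|^{1-\delta})=\Oh(n^{-\delta/4}\cdot n\lg n)=o(n) \]
words, and the intervals occupy $\Ot(n^{3/4})$ words.

Given two nodes, we find the smallest component containing both, by walking up the decomposition. The path between them stays in this component and passes through its centroid. If the component has at most $n^{1/4}$ nodes, we scan the path. Otherwise one counter query gives the answer in $\Ot(n^{1/2-\delta})$ time. Decreasing $\delta$ slightly absorbs the logarithmic factors and proves Theorem~\ref{thm:tree}.

\begin{thebibliography}{99}

\bibitem{AV26}
Alman, J., Vassilevska Williams, V.: Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783 (2026)

\bibitem{ACDI24}
Aronov, B., Cardinal, J., Dallant, J., Iacono, J.: A general technique for searching in implicit sets via function inversion. In: Proc. SOSA (2024). arXiv:2311.12471

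\bibitem{BCGNN14}
Barbay, J., Claude, F., Gagie, T., Navarro, G., Nekrich, Y.: Efficient fully-compressed sequence representations. Algorithmica 69(1) (2014)

\bibitem{BGMNN21}
Belazzougui, D., Gagie, T., Munro, J.I., Navarro, G., Nekrich, Y.: Range majorities and minorities in arrays. Algorithmica 83 (2021). arXiv:1606.04495

\bibitem{BF00}
Bender, M.A., Farach-Colton, M.: The LCA problem revisited. In: Proc. LATIN (2000)

\bibitem{BGSV16}
Bringmann, K., Grandoni, F., Saha, B., Vassilevska Williams, V.: Truly sub-cubic algorithms for language edit distance and RNA-folding via fast bounded-difference min-plus product. In: Proc. FOCS (2016)

\bibitem{CDLMW14}
Chan, T.M., Durocher, S., Larsen, K.G., Morrison, J., Wilkinson, B.T.: Linear-space data structures for range mode query in arrays. Theory Comput. Syst. 55(4) (2014)

\bibitem{CDSW15}
Chan, T.M., Durocher, S., Skala, M., Wilkinson, B.T.: Linear-space data structures for range minority query in arrays. Algorithmica 72(4) (2015)

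\bibitem{DGYZ26}
Dinur, I., Golovnev, A., Yan, C., Zhu, Y.: Function inversion reporting. arXiv:2611.13294 (2026)

\bibitem{DSST16}
Durocher, S., Shah, R., Skala, M., Thankachan, S.V.: Linear-space data structures for range frequency queries on arrays and trees. Algorithmica 74(1) (2016)

\bibitem{FN99}
Fiat, A., Naor, M.: Rigorous time/space trade-offs for inverting functions. SIAM J. Comput. 29(3) (1999)

\bibitem{GHLPY26}
Garg, S., He, S., Li, Y., Papakonstantinou, P.A., Yang, X.: Systematic data structure lower bounds via the query-with-sketch model. arXiv:2609.18024 (2026)

\bibitem{GN17}
Gawrychowski, P., Nicholson, P.K.: Optimal query time for encoding range majority. arXiv:1704.06149 (2017)

\bibitem{GGHPV20}
Golovnev, A., Guo, S., Horel, T., Park, S., Vaikuntanathan, V.: Data structures meet cryptography: 3SUM with preprocessing. In: Proc. STOC (2020)

\bibitem{GJLT10}
Greve, M., J{\o}rgensen, A.G., Larsen, K.D., Truelsen, J.: Cell probe lower bounds and approximations for range mode. In: Proc. ICALP (2010)

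\bibitem{GGV03}
Grossi, R., Gupta, A., Vitter, J.S.: High-order entropy-compressed text indexes. In: Proc. SODA (2003)

\bibitem{IKOS04}
Ishai, Y., Kushilevitz, E., Ostrovsky, R., Sahai, A.: Batch codes and their applications. In: Proc. STOC (2004)

\bibitem{KL26}
Karingula, S.R., Lovett, S.: A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663 (2026)

\bibitem{KP19}
Kopelowitz, T., Porat, E.: The strong 3SUM-INDEXING conjecture is false. arXiv:1907.11206 (2019)

\bibitem{KMS05}
Krizanc, D., Morin, P., Smid, M.: Range mode and range median queries on lists and trees. Nordic J. Comput. 12(1) (2005). Preliminary version in Proc. ISAAC (2003)

\bibitem{M26}
Majdoddin, R.: Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems. arXiv:2610.17420 (2026)

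\bibitem{M24}
McCauley, S.: Improved space-efficient approximate nearest neighbor search using function inversion. arXiv:2407.02468 (2024)

\bibitem{R26}
Rata, O.: Faster linear-space data structures for path frequency queries. arXiv:2604.18667 (2026)

\bibitem{S81}
Sch\"onhage, A.: Partial and total matrix multiplication. SIAM J. Comput. 10(3) (1981)

\bibitem{S69}
Strassen, V.: Gaussian elimination is not optimal. Numer. Math. 13 (1969)

\bibitem{VX20}
Vassilevska Williams, V., Xu, Y.: Truly subcubic min-plus product for less structured matrices, with applications. In: Proc. SODA (2020)

\end{thebibliography}

\end{document}
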